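\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\swapnumbers
\theoremstyle{plain}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\theoremstyle{definition}
\newtheorem{example}[subsection]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\mc}{\mathcal}
\newcommand{\ep}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\ud}{\,\mathrm d}
\newcommand{\bn}{\bar\nabla}
\DeclareMathOperator{\Emb}{Emb}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Len}{Len}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ex}{Ex}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Vol}{Vol}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\dO}{\dist^{\mc O}}
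\newcommand{\dI}{\dist^{\mc I}}
\newcommand{\BO}{B^{\mc O}}

\begin{document}

\title[Sharp comparison of inner and outer metrics]{Sharp comparison of inner and outer Sobolev metrics on spaces of embeddings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bruveris proved that, on embedded closed curves, the geodesic distance of an inner Sobolev metric is bounded on outer metric balls by a multiple of the distance of an outer metric of high enough order. For closed manifolds of any dimension we find all pairs of orders for which this estimate holds, and all pairs for which the two distances are bi-Lipschitz equivalent on balls. The logarithm of the best constant grows linearly in the radius above the critical order and quadratically at the critical order. We also characterize the bounded sets of the outer distance and prove Bruveris's conjecture on its metric completion.
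\end{abstract}

\maketitle

\section{Introduction}

A deformation of a submanifold of Euclidean space can be measured on the submanifold itself, or through the motions of the surrounding space that produce it. The first point of view is common in shape analysis and the second in computational anatomy. Each leads to a distance between shapes, and one would like to know when these distances control each other.

Throughout, $M$ is a compact manifold without boundary of dimension $m$, where $1\le m<d$, and $\Emb(M,\R^d)$ is the space of smooth embeddings. A right-invariant Sobolev metric $G^{\mc D}$ of real order $s\ge0$ on $\Diff_c(\R^d)$ is given by an inner product $G^{\mc D}_{\Id}$ on $C^\infty_c(\R^d,\R^d)$ that is equivalent to the one of $H^s$. It induces the \emph{outer metric}
\[
\|u\|_{q,\mc O}^2=\inf\left\{G^{\mc D}_{\Id}(X,X)\,:\,X\in C_c^\infty(\R^d,\R^d),\ X\circ q=u\right\}.
\]
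These are the metrics of large deformation matching \cite{Beg}; their geometry is studied in \cite{MM,MMM}. The trace theorem assigns to them the order
\[
s'=s-(d-m)/2\,.
\]
We call $s=d/2+1$, equivalently $s'=m/2+1$, the \emph{critical order}. An \emph{inner metric} of integer order $n\ge1$ has the form
\[
\|u\|_{q,\mc I}^2=\sum_{j=0}^n a_j\int_M|\nabla^ju|_g^2\,\vol_g\,,\qquad a_0,a_n>0,\quad a_j\ge0\,,
\]
where $g$ is the metric that $q$ induces on $M$ and $\nabla$ is its Levi-Civita connection. For $M=S^1$ these are the Sobolev metrics with constant coefficients. Completeness of inner metrics on curves is treated in \cite{BMM,B15,BHeM}, and that of curvature-weighted variants on surfaces in \cite{BMW}. A complete nonlocal metric on embedded curves, based on tangent-point energies, is constructed in \cite{DRS}.

The geodesic distances $\dI$ and $\dO$ were first compared by Bruveris \cite{B17}. His main theorem states that for $M=S^1$ and $2\le n\le s'$ one has $\dI\le C\dO$ on each outer metric ball $\BO(q_0,R)$, with an unspecified constant $C=C(q_0,R)$. For $n=s'$ he obtained the opposite inequality in a small neighborhood of each smooth curve. He also made two conjectures, on the metric completion for $\dO$ and on traces along embeddings of finite regularity \cite[Conj.~5.23, 5.24]{B17}. We know of no later progress on these questions.

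\subsection*{Contributions}
Fix $q_0\in\Emb(M,\R^d)$. Let $K_+(R)$ and $K_-(R)$ be the smallest constants such that
\[
\dI(q_1,q_2)\le K_+(R)\dO(q_1,q_2)\,,\qquad \dO(q_1,q_2)\le K_-(R)\dI(q_1,q_2)
\]
for all $q_1,q_2\in\BO(q_0,R)$, with the value $\infty$ if there is no such constant. The distance $\dI$ may be defined by paths of embeddings or by paths of immersions; our results hold for both choices. We write $f\asymp h$ if $f/h$ lies between two positive constants for all large $R$.

\begin{theoremA}
Let $n\ge1$ and $s\ge0$.
\begin{enumerate}
\item $K_+(R)$ is finite for all $R$ in the following two cases:
\begin{enumerate}
\item $s>d/2+1$ and $n\le s'$, and then $\log K_+(R)\asymp R$;
\item $s=d/2+1$ and $n<s'$, and then $\log K_+(R)\asymp R^2$.
\end{enumerate}
In every other case $K_+(R)=\infty$ for all $R>0$.
\item Let $s>d/2+1$. If $n\ge s'$, then $K_-(R)$ is finite for all $R$ and $\log K_-(R)\asymp R$. If $n<s'$, then $K_-(R)=\infty$ for all $R>0$.
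\item The two distances are bi-Lipschitz equivalent on one, and then on every, outer metric ball if and only if $s>d/2+1$ and $n=s'$.
\end{enumerate}
\end{theoremA}

The theorem of \cite{B17} is the finiteness statement in (1a) for $M=S^1$ and $n\ge2$. For first order metrics on curves the estimate holds exactly when $s\ge d/2+1$, which is half a derivative more than the trace theorem suggests. For surfaces in $\R^3$ it holds exactly when $s\ge5/2$ if $n=1$, when $s>5/2$ if $n=2$, and when $s\ge n+1/2$ if $n\ge3$. We do not classify the finiteness of $K_-$ alone for $s\le d/2+1$.

The second theorem describes the outer distance without reference to the diffeomorphism group. Fix a Riemannian metric $\bar g$ of volume one on $M$, and let $d_M$ be the minimum of its distance function and $1$. Let $\mc E^{s'}$ be the set of $C^1$-embeddings in $H^{s'}(M,\R^d)$, with the $H^{s'}$-topology, and put
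\[
\mc K_\Lambda=\left\{q\in H^{s'}(M,\R^d)\,:\,\|q\|_{H^{s'}}\le\Lambda,\ \ d_M(x,y)\le\Lambda|q(x)-q(y)|\ \ \forall x,y\right\}.
\]
Different connected components of $\Emb(M,\R^d)$ are at infinite outer distance.

\begin{theoremB}
Let $s>d/2+1$.
\begin{enumerate}
\item A subset of a connected component of $\Emb(M,\R^d)$ is $\dO$-bounded if and only if it lies in some $\mc K_\Lambda$. On such a set $\dO$ is bi-Lipschitz equivalent to the $H^{s'}$-distance.
\item The metric completion of $(\Emb(M,\R^d),\dO)$ is $\mc E^{s'}$.
\item The trace $(q,f)\mapsto f\circ q$ is a continuous map $\mc E^{s'}\times H^s(\R^d)\to H^{s'}(M)$. Each point of $\mc E^{s'}$ has an open neighborhood $\mc U$ with a continuous map $\Ex:\mc U\times H^{s'}(M)\to H^s(\R^d)$, linear in the second variable, such that $\Ex(q,f)\circ q=f$.
\end{enumerate}
\end{theoremB}

Parts (2) and (3) are the two conjectures of \cite{B17}. The second was posed for all $s>d/2$, and Example~\ref{ex:trace} shows that it is false for $d/2<s\le d/2+1$.

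\subsection*{Structure}
Section~\ref{sec:sob} contains the facts about Sobolev spaces and flows that we use. Section~\ref{sec:dist} reduces the comparison of distances to a comparison of norms. Theorem~B is proved in Section~\ref{sec:outer}. Section~\ref{sec:inner} establishes the upper bounds in Theorem~A, and Section~\ref{sec:comp} gives the matching examples and concludes the proof.

\section{Sobolev spaces and flows}\label{sec:sob}

Constants $C,c>0$ may change from line to line. They may depend on $M$, $d$, $n$, $s$ and $q_0$, but not on $R$. We use the Fourier norm on $H^s(\R^d)$. The first lemma is in \cite[Thm.~8.3.1]{Hor} and \cite[\S3.1]{Tay}.

\begin{lemma}\label{lem:mult}
On $\R^k$, or on a closed $k$-dimensional manifold, the following hold.
\begin{enumerate}
\item Multiplication $H^{\sigma_1}\times H^{\sigma_2}\to H^\sigma$ is bounded if $\sigma_1+\sigma_2>0$, $\sigma\le\min(\sigma_1,\sigma_2)$ and $\sigma<\sigma_1+\sigma_2-k/2$.
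\item For $\sigma>k/2$ there are $l$ and $C$ such that $\|F\circ f\|_{H^\sigma}\le C\|F\|_{C^l}(1+\|f\|_{H^\sigma})^l$ for all smooth $F$ with $F(0)=0$.
\end{enumerate}
\end{lemma}

Let $\mc D^s$ be the set of $C^1$-diffeomorphisms of $\R^d$ that belong to $\Id+H^s$. The next two lemmas come from \cite{IKT} and \cite[Thm.~4.10]{GS}; see also \cite[Lemmas~2.4, 4.1]{B17}.

\begin{lemma}\label{lem:group}
For $s>d/2+1$ the set $\mc D^s$ is a topological group, and composition $\mc D^s\times H^s(\R^d)\to H^s(\R^d)$ is continuous.
\end{lemma}

\begin{lemma}\label{lem:trace}
For $q\in\Emb(M,\R^d)$ the map $\Tr_qf=f\circ q$ has a linear right inverse $\Ex_q:C^\infty(M)\to C_c^\infty(\R^d)$ such that, for every $s>d/2$, the two maps extend to bounded operators $H^s(\R^d)\to H^{s'}(M)$ and $H^{s'}(M)\to H^s(\R^d)$.
\end{lemma}

We need bounds for composition that are uniform on bounded sets.

\begin{lemma}\label{lem:comp}
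Let $s>d/2+1$ and $\ph=\Id+V$, where $V\in C_c^\infty$, $\|V\|_{H^s}\le\Lambda$ and $\|DV\|_\infty\le1/2$. Then $\|f\circ\ph^{\pm1}\|_{H^s}\le C(\Lambda)\|f\|_{H^s}$.
\end{lemma}

\begin{proof}
We prove the bound in $H^\sigma$ for $0\le\sigma\le s$. For $\sigma\le1$ it follows from a change of variables and interpolation. By Lemma~\ref{lem:mult}(2) the matrices $(D\ph)^{\pm1}-I$ are bounded in $H^{s-1}$. By Lemma~\ref{lem:mult}(1), multiplication by $(D\ph)^{\pm1}$ is therefore bounded on $H^{\sigma-1}$ for $1\le\sigma\le s$. The identities
\[
D(f\circ\ph)=(Df\circ\ph)\,D\ph\,,\qquad D(f\circ\ph^{-1})=\left(Df\,(D\ph)^{-1}\right)\circ\ph^{-1}
\]
now carry the bound from $\sigma-1$ to $\sigma$.
\end{proof}

\subsection{Flows}
Denote by $\mc B_R$ the set of time-one maps $\ph_1$ of flows $\partial_t\ph_t=X_t\circ\ph_t$, $\ph_0=\Id$, where $X\in C_c^\infty([0,1]\times\R^d,\R^d)$ and $\int_0^1\|X_t\|_{H^s}\ud t<R$. Reversing and concatenating flows shows that $\mc B_R^{-1}=\mc B_R$ and $\mc B_R\mc B_{R'}\subseteq\mc B_{R+R'}$. The following lemma is a quantitative form of a bound from \cite{BV}.

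\begin{lemma}\label{lem:flow}
Let $s>d/2+1$, $R\ge1$ and $\ph\in\mc B_R$. Then $\|f\circ\ph\|_{H^s}\le e^{CR}\|f\|_{H^s}$ and $\|\ph-\Id\|_{H^s}\le e^{CR}$.
\end{lemma}

\begin{proof}
Choose $\delta>0$ so that $\|V\|_{H^s}\le\delta$ implies $\|DV\|_\infty\le1/2$, and let $C_1=C(\delta)$ be as in Lemma~\ref{lem:comp}. We have $\ph_t-\Id=\int_0^tX_\tau\circ\ph_\tau\ud\tau$. By continuity in $t$, a flow with $\int\|X_t\|_{H^s}\ud t\le\delta/(2C_1)$ thus satisfies $\|\ph_t-\Id\|_{H^s}\le\delta$ for all $t$. An element of $\mc B_R$ is a product of at most $1+2C_1R/\delta$ such maps, which gives the first bound. The second follows from the first and the integral formula.
\end{proof}

Put $\lambda(\rho)=\sqrt{1+\log^+(1/\rho)}$. At the critical order, vector fields have the modulus of continuity $\rho\lambda(\rho)$ of Brezis and Wainger \cite{BW}.

\begin{lemma}\label{lem:two}
Let $\ph\in\mc B_R$, $\rho_0=|a-b|>0$ and $\rho_1=|\ph(a)-\ph(b)|$. If $s>d/2+1$, then $|\log\rho_1-\log\rho_0|\le CR$. If $s=d/2+1$, then $|\lambda(\rho_1)-\lambda(\rho_0)|\le CR$.
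\end{lemma}

\begin{proof}
Let $\rho=|\ph_t(a)-\ph_t(b)|$. In the first case $|\partial_t\rho|\le C\rho\|X_t\|_{H^s}$. In the second, Fourier inversion and the Cauchy--Schwarz inequality give
\[
|\partial_t\rho|^2\le C\|X_t\|_{H^s}^2\int_{\R^d}\frac{\min(1,\rho^2|\xi|^2)}{(1+|\xi|^2)^{d/2+1}}\ud\xi\le C\rho^2\lambda(\rho)^2\|X_t\|_{H^s}^2\,.
\]
Hence $|\partial_t\lambda(\rho)|\le C\|X_t\|_{H^s}$ almost everywhere. Now integrate in $t$.
\end{proof}

\subsection{Scaling and cutoffs}\label{ss:scale}
If a vector field $Z$ has the flow $h_t$, then $Z^\ep=\ep Z(\cdot/\ep)$ has the flow $h_t^\ep=\ep h_t(\cdot/\ep)$. The Fourier transform gives
\begin{equation}\label{eq:scale}
\|Z^\ep\|_{H^s}\le\ep^{d/2+1-s}\|Z\|_{H^s}\,,\qquad 0<\ep\le1,\quad s\ge0\,.
\end{equation}
Let $\chi$ be a smooth, radial, radially nonincreasing function on $\R^k$ that is supported in $|x|<1$ and equals $1$ for $|x|\le1/2$. We use the standard logarithmic cutoff
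\[
\eta_N(x)=\frac1N\sum_{j=1}^N\chi(2^jx)\,,
\]
which equals $1$ for $|x|\le2^{-N-1}$.

\begin{lemma}\label{lem:cut}
For $1\le i\le k$ we have $\|x_i\eta_N\|_{H^{k/2+1}(\R^k)}\le CN^{-1/2}$.
\end{lemma}

\begin{proof}
The $L^2$-norm is at most $C/N$. Let $F(\xi)=|\xi|^{k+1}|\widehat{x_i\chi}(\xi)|$. Then $|\xi|^{k+1}|\widehat{x_i\eta_N}(\xi)|\le N^{-1}\sum_{j=1}^NF(2^{-j}\xi)$, and $\sum_{j\in\mathbb Z}F(2^{-j}\xi)$ is bounded in $\xi$. Therefore
\[
\int|\xi|^{k+2}|\widehat{x_i\eta_N}|^2\ud\xi\le\frac C{N^2}\sum_{j=1}^N\int F(2^{-j}\xi)\frac{\ud\xi}{|\xi|^k}\le\frac CN\,.\qedhere
\]
\end{proof}

\section{From norms to distances and back}\label{sec:dist}

Theorems A and B are unaffected if a metric is replaced by a uniformly equivalent one. We may thus take $G^{\mc D}_{\Id}(X,X)=\|X\|_{H^s}^2$. Integration by parts gives $\|\nabla^ju\|^2\le\sqrt m\,\|\nabla^{j-1}u\|\,\|\nabla^{j+1}u\|$ in $L^2(g)$. So the terms of order $0$ and $n$ control the others, uniformly in $q$, and we may also take $a_0=\dots=a_n=1$.

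The next lemma extends \cite[Prop.~5.18]{B17} to all orders. Its proof does not use flows in $\mc D^s$, which are not available for $s\le d/2+1$.

\begin{lemma}\label{lem:lift}
For all $s\ge0$ and $q\in\Emb(M,\R^d)$ we have $\BO(q,R)=\{\ph\circ q:\ph\in\mc B_R\}$.
\end{lemma}

\begin{proof}
The inclusion $\supseteq$ is immediate. For the other, let $p_t$ be a smooth path of embeddings with $p_0=q$ and outer length less than $R$. Call $X\in C_c^\infty([0,1]\times\R^d,\R^d)$ a lift if $X_t\circ p_t=\partial_tp_t$ for all $t$. By the isotopy extension theorem there is a lift $Y$; let $\psi_t$ be its flow. If $Z\in C_c^\infty$ satisfies $Z\circ p_\tau=\partial_tp_\tau$ at one time $\tau$, then
\[
X_t=Y_t+(Z-Y_\tau)\circ\psi_\tau\circ\psi_t^{-1}
\]
is a lift with $X_\tau=Z$. Thus the speed $v(t)=\|\partial_tp_t\|_{p_t,\mc O}$ is the infimum, over all lifts, of the continuous functions $\|X_t\|_{H^s}$. In particular $v$ is bounded and upper semicontinuous, so there is a continuous function $w>v$ with $\int_0^1w<R$. Near each time some lift satisfies $\|X_t\|_{H^s}<w(t)$. A partition of unity in $t$ gives a lift that satisfies this for all $t$, and its flow carries $q$ to $p_1$.
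\end{proof}

The geodesic distance of a weak Riemannian metric can be much smaller than the metric suggests, even infinitesimally. This does not happen for inner metrics with $n\ge1$. We bound the distance from below by an integral of finite-dimensional distances, as is done for the Ebin metric in \cite{Cl} and for one-forms in \cite{CS}.

\begin{lemma}\label{lem:jet}
Every smooth path $p_t$ of embeddings satisfies
\[
\lim_{t\downarrow0}t^{-1}\dI(p_0,p_t)=\|\partial_tp_0\|_{p_0,\mc I}\,.
\]
\end{lemma}

\begin{proof}
The path itself gives the upper bound. For $x\in M$ let $J_x$ be the manifold of $n$-jets at $x$ of immersions $M\to\R^d$. The expression
\[
\sum_{j=0}^n|\nabla^ju|^2_g(x)\,\frac{\vol_g}{\vol_{\bar g}}(x)
\]
depends only on the $n$-jets of $q$ and $u$ at $x$. It is positive definite in the jet of $u$, because in coordinates $\nabla^ju$ equals $\partial^ju$ plus terms with fewer derivatives of $u$. So it is a Riemannian metric on $J_x$, depending smoothly on $x$. Let $\delta_x$ be its distance function. Minkowski's integral inequality, applied to any path of immersions from $p_0$ to $p_t$, yields
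\[
\dI(p_0,p_t)^2\ge\int_M\delta_x(j^n_xp_0,j^n_xp_t)^2\,\vol_{\bar g}(x)\,.
\]
The integrand is upper semicontinuous, hence measurable. Since $J_x$ is finite-dimensional, $t^{-1}\delta_x(j^n_xp_0,j^n_xp_t)$ tends to the initial speed of $t\mapsto j_x^np_t$. Fatou's lemma gives the lower bound.
\end{proof}

\begin{proposition}\label{prop:transfer}
Let $\|u\|_{q,*}$ denote either $\|u\|_{q,\mc I}$ or $\|u\|_{H^{s'}}$, and let $\dist^*$ be $\dI$ or the $H^{s'}$-distance, respectively.
\begin{enumerate}
\item If $\|\cdot\|_{q,*}\le K\|\cdot\|_{q,\mc O}$ for all $q\in\BO(q_0,2R)$, then $\dist^*\le K\dO$ on $\BO(q_0,R)$.
\item If $s>d/2+1$ and $\|\cdot\|_{q,\mc O}\le K\|\cdot\|_{q,*}$ for all $q\in\BO(q_0,3R)$, then $\dO\le K\dist^*$ on $\BO(q_0,R)$.
\item If $K_+(R)<\infty$, then $\|X\circ q\|_{q,\mc I}\le K_+(R)\|X\|_{H^s}$ for all $q\in\BO(q_0,R)$ and $X\in C_c^\infty(\R^d,\R^d)$.
\end{enumerate}
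\end{proposition}

\begin{proof}
Let $q_1,q_2\in\BO(q_0,R)$, so that $\dO(q_1,q_2)<2R$. A path between them of outer length less than $2R$ stays in $\BO(q_0,2R)$. This proves (1).

For (2), let $p_t$ be a smooth path from $q_1$ to $q_2$, consisting of immersions in the inner case and of arbitrary smooth maps in the flat case. If it stays in $\BO(q_0,3R)$, then $\dO(q_1,q_2)\le K\Len^*(p)$. Otherwise there is a first time $T>0$ with $p_T\notin\BO(q_0,3R)$, since embeddings form an open set and $\dO$ is continuous along smooth paths of embeddings. By Lemmas~\ref{lem:lift} and~\ref{lem:two},
\[
|p_t(x)-p_t(y)|\ge e^{-CR}|q_0(x)-q_0(y)|
\]
for $t<T$, and hence for $t=T$. So $p_T$ is still an embedding, and $\dO(q_0,p_T)\ge3R$. Consequently $K\Len^*(p)\ge\dO(q_1,p_T)\ge2R>\dO(q_1,q_2)$.

For (3), apply Lemma~\ref{lem:jet} to $\ph_t\circ q$, where $\ph_t$ is the flow of $X$, and use $\dO(q,\ph_t\circ q)\le t\|X\|_{H^s}$.
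\end{proof}

\section{Bounded sets and completion of outer metrics}\label{sec:outer}

In this section $s>d/2+1$, except in the final example. The first proposition strengthens \cite[Props.~5.21, 5.22]{B17}, where the upper bound for $\dO$ is only local.

\begin{proposition}\label{prop:ball}
There is $C$ such that for all $R\ge1$, with $\Lambda=e^{CR}$, we have $\BO(q_0,R)\subseteq\mc K_\Lambda$ and
\begin{gather*}
\Lambda^{-1}\|u\|_{H^{s'}}\le\|u\|_{q,\mc O}\le\Lambda\|u\|_{H^{s'}}\,,\\
\Lambda^{-1}\|q_1-q_2\|_{H^{s'}}\le\dO(q_1,q_2)\le\Lambda\|q_1-q_2\|_{H^{s'}}
\end{gather*}
for all $q,q_1,q_2\in\BO(q_0,R)$ and all smooth $u$.
\end{proposition}

\begin{proof}
Write $q=\ph\circ q_0=q_0+\Tr_{q_0}(\ph-\Id)$ with $\ph\in\mc B_R$. Lemmas~\ref{lem:trace}, \ref{lem:flow} and~\ref{lem:two} give $q\in\mc K_\Lambda$. If $X\circ q=u$, then $u=\Tr_{q_0}(X\circ\ph)$, and one such field is $X=(\Ex_{q_0}u)\circ\ph^{-1}$. Hence Lemmas~\ref{lem:trace} and~\ref{lem:flow} give the bounds for the norms. Those for the distances follow from Proposition~\ref{prop:transfer}, after enlarging $C$.
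\end{proof}

To reach embeddings of finite regularity, we write them as images of a smooth embedding under elements of $\mc D^s$. The difficulty is that we have no a priori bound on $\Ex_q$ as $q$ approaches a nonsmooth embedding. We avoid it by a first extension whose constant is absolute.

\begin{lemma}\label{lem:lip}
Let $p\in\Emb(M,\R^d)$, $L>0$ and $w\in C^\infty(M,\R^d)$ satisfy $|w(x)-w(y)|\le L|p(x)-p(y)|$ for all $x,y$. Then there is $W\in C_c^\infty(\R^d,\R^d)$ with $W\circ p=w$ and $\|DW\|_\infty\le6L$.
\end{lemma}

\begin{proof}
Let $\Sigma=p(M)$. The map that equals $w\circ p^{-1}$ on $\Sigma$ and zero outside a large enough ball is $L$-Lipschitz. By Kirszbraun's theorem it has an $L$-Lipschitz extension $V$ to $\R^d$. Its mollification $V_\delta$ at scale $\delta$ satisfies $|DV_\delta|\le L$ and $|V_\delta-V|\le L\delta$.

For small $\delta$ the nearest point projection $\pi$ onto $\Sigma$ is smooth on the $\delta$-neighborhood of $\Sigma$, and $|D\pi|\le2$. On this neighborhood $V\circ\pi$ is smooth and $|V\circ\pi-V_\delta|\le2L\delta$. Take a smooth function $0\le\zeta\le1$ supported there, with $\zeta=1$ on $\Sigma$ and $|D\zeta|\le2/\delta$. Then $W=\zeta\,(V\circ\pi)+(1-\zeta)V_\delta$ satisfies $|DW|\le2L+4L$.
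\end{proof}

Fix $\sigma\in(d/2+1,s)$ and put $\sigma'=\sigma-(d-m)/2$. Then $H^{\sigma'}(M)\subset C^1(M)$.

\begin{proposition}\label{prop:section}
Every $q_*\in\mc E^{s'}$ lies in a set $\mc U\subseteq H^{s'}(M,\R^d)$, open for the $H^{\sigma'}$-norm, with the following properties.
\begin{enumerate}
\item There are $p\in\Emb(M,\R^d)$ and an $H^{s'}$-continuous map $\Phi:\mc U\to\mc D^s$ with $\Phi(q)\circ p=q$. In particular $\mc U\subseteq\mc E^{s'}$.
\item For each $\Lambda$, the smooth $q\in\mc U$ with $\|q\|_{H^{s'}}\le\Lambda$ form a $\dO$-bounded set.
\end{enumerate}
\end{proposition}

\begin{proof}
Since $q_*$ is a $C^1$-embedding, $|q_*(x)-q_*(y)|\ge2b\,d_M(x,y)$ for some $b>0$. Choose an $H^{\sigma'}$-ball $\mc V$ around $q_*$ so small that its elements satisfy this inequality with $b$ in place of $2b$, and that the difference of any two of them is $(b/24)$-Lipschitz for $d_M$.

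Pick a smooth $p\in\mc V$. By Lemma~\ref{lem:trace} at the order $\sigma$ there is $\kappa>0$ with $\|D\Ex_pu\|_\infty\le\kappa\|u\|_{H^{\sigma'}}$. Having fixed $\kappa$, pick a smooth $p_1\in\mc V$ so close to $q_*$ that
\[
\mc U=\left\{q\in H^{s'}(M,\R^d):\|q-p_1\|_{H^{\sigma'}}<1/(4\kappa)\right\}
\]
contains $q_*$. Lemma~\ref{lem:lip} with $L=1/24$ gives $W\in C^\infty_c$ with $W\circ p=p_1-p$ and $\|DW\|_\infty\le1/4$. Set
\[
V(q)=W+\Ex_p(q-p_1)\,,\qquad\Phi(q)=\Id+V(q)\,.
\]
Then $V:H^{s'}\to H^s$ is affine and continuous, $\|DV(q)\|_\infty\le1/2$ on $\mc U$, and $\Phi(q)\circ p=q$. This proves (1).

For $q$ as in (2), the field $V=V(q)$ is smooth, compactly supported, and bounded in $H^s$ independently of $q$. The path $(\Id+tV)\circ p$ gives
\[
\dO(p,q)\le\int_0^1\|V\circ(\Id+tV)^{-1}\|_{H^s}\ud t\,,
\]
and this is bounded by Lemma~\ref{lem:comp}.
\end{proof}

\subsection{Proof of Theorem B}
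(1) By Proposition~\ref{prop:ball}, a bounded set lies in some $\mc K_\Lambda$ and the two distances are equivalent on it. Conversely, $\mc K_\Lambda$ is contained in $\mc E^{s'}$. It is compact in $H^{\sigma'}$, by Rellich's theorem and the weak lower semicontinuity of the $H^{s'}$-norm. So it is covered by finitely many of the sets $\mc U$ of Proposition~\ref{prop:section}, and its smooth elements lie in finitely many outer balls. Two points in the same component are at finite distance, and the claim follows.

(2) A $\dO$-Cauchy sequence eventually lies in an outer ball. By Proposition~\ref{prop:ball} it converges in $H^{s'}$ to an element of some $\mc K_\Lambda\subseteq\mc E^{s'}$. Conversely, every $q_*\in\mc E^{s'}$ is an $H^{s'}$-limit of smooth embeddings. By Proposition~\ref{prop:section}(2), the smooth elements of a small $H^{s'}$-ball around $q_*$ lie in one outer ball, where $\dO$ is equivalent to the $H^{s'}$-distance. So all smooth sequences that converge to $q_*$ are $\dO$-Cauchy and equivalent to each other. Taking $H^{s'}$-limits is therefore a bijection from the completion onto $\mc E^{s'}$. The inequalities of Proposition~\ref{prop:ball} pass to the limit and show that this bijection and its inverse are locally Lipschitz.

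(3) For $q\in\mc U$ we have $f\circ q=\Tr_p(f\circ\Phi(q))$, and we define $\Ex(q,f)=(\Ex_pf)\circ\Phi(q)^{-1}$. Both maps are continuous by Lemmas~\ref{lem:group} and~\ref{lem:trace}. \qed

\begin{example}\label{ex:trace}
Let $d/2<s\le d/2+1$. We show that no smooth embedding $q$ has a neighborhood in $\mc E^{s'}$ with a continuous extension map. In a chart of $M$ that contains the unit ball of $\R^m$, let $\psi_\tau(x)=(1-\tau\eta_N(x))x$ for $0\le\tau<1$. Extended by the identity, these maps are diffeomorphisms of $M$. Composition with a smooth map on the left is continuous in $H^{m/2+1}$. So Lemma~\ref{lem:cut} gives $q\circ\psi_\tau\to q$ in $H^{m/2+1}$, and hence in $H^{s'}$, as $N\to\infty$, uniformly in $\tau$.

A continuous extension map is bounded near $(q,0)$. Fix a large $N$ and a small smooth function $f$ that is not constant on $\{|x|\le2^{-N-1}\}$. The functions $F_\tau=\Ex(q\circ\psi_\tau,f)$ are then bounded in $H^s$, hence equicontinuous. On this ball $f(x)=F_\tau(q((1-\tau)x))$. Letting $\tau\to1$ gives $f(x)=f(0)$, a contradiction.
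\end{example}

\section{Inner metrics on outer balls}\label{sec:inner}

Let $\bn$ be the Levi-Civita connection of $\bar g$. Pointwise norms without subscript, and the spaces $L^p$ and $H^\sigma$ on $M$, refer to $\bar g$. The tensor $\Gamma=\nabla-\bn$ is given by $\Gamma_{ij}^k=g^{kl}\langle\bn^2_{ij}q,\bn_lq\rangle$, and $\bn g^{-1}$ is a sum of contractions of $g^{-1}\otimes g^{-1}\otimes\bn q\otimes\bn^2q$. Put $\Theta=1+|\bn q|+|g^{-1}|$. Expanding $\nabla^ju$ by induction on $j\ge1$, we obtain
\begin{equation}\label{eq:structure}
|\nabla^ju|_g\Big(\frac{\vol_g}{\vol_{\bar g}}\Big)^{1/2}\le C\,\Theta^C\sum|\bn^{i_0}u|\,|\bn^{i_1}q|\cdots|\bn^{i_l}q|\,.
\end{equation}
The sum runs over $l\ge0$, $i_0\ge1$ and $i_1,\dots,i_l\ge2$ with $\sum_{a=0}^l(i_a-1)=j-1$.

\begin{proposition}\label{prop:super}
Let $s>d/2+1$ and $\Lambda\ge2$, and let $q\in\mc K_\Lambda$ and $u$ be smooth. If $n\le s'$, then $\|u\|_{q,\mc I}\le\Lambda^C\|u\|_{H^{s'}}$. If $n\ge s'$, then $\|u\|_{H^{s'}}\le\Lambda^C\|u\|_{q,\mc I}$.
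\end{proposition}

\begin{proof}
We have $\Theta\le\Lambda^C$, so the $L^2$-norms of tensors for $g$ and for $\bar g$ agree up to a factor $\Lambda^C$. This handles the terms of order $0$ and $1$ in the first claim. For $2\le j\le s'$ and $1\le i\le j$, the Gagliardo--Nirenberg inequality gives
\[
\|\bn^if\|_{L^{2(j-1)/(i-1)}}\le C\left(\|\bn f\|_\infty+\|f\|_{H^j}\right)\le C\|f\|_{H^{s'}}\,.
\]
The first claim now follows from \eqref{eq:structure} and H\"older's inequality.

For the second claim we may assume $n=\lceil s'\rceil$. The space $H^{s'-1}$ is an algebra, and the determinant of $g$ with respect to $\bar g$ is at least $\Lambda^{-C}$. Lemma~\ref{lem:mult}(2), applied to a function that equals $1/t$ for $t\ge\Lambda^{-C}$, gives $\|g^{-1}\|_{H^{s'-1}}\le\Lambda^C$. Since $s'>m/2+1\ge3/2$, Lemma~\ref{lem:mult}(1) gives $\|\Gamma\|_{H^{s'-2}}\le\Lambda^C$.

Let $T_j=\nabla^ju$. We show $\|T_j\|_{H^{s'-j}}\le\Lambda^C\|u\|_{q,\mc I}$ for $j=n,n-1,\dots,1$. The case $j=n$ holds because $s'-n\le0$. Let $1\le j<n$ and $r=s'-j\in(0,s'-1]$. We have $s'-2+r>0$: this is clear if $s'\ge2$, and otherwise $j=1$ and the sum is $2s'-3$. So for a small fixed $\ep\in(0,r)$, multiplication $H^{s'-2}\times H^{r-\ep}\to H^{r-1}$ is bounded. As $\bn T_j-T_{j+1}$ is a sum of contractions of $\Gamma\otimes T_j$, we get
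\begin{align*}
\|T_j\|_{H^r}&\le C\|T_j\|_{L^2}+C\|\bn T_j\|_{H^{r-1}}\\
&\le C\|T_j\|_{L^2}+C\|T_{j+1}\|_{H^{r-1}}+\Lambda^C\|T_j\|_{H^{r-\ep}}\,.
\end{align*}
By interpolation and Young's inequality the last term is at most $\frac12\|T_j\|_{H^r}+\Lambda^{C'}\|T_j\|_{L^2}$. This completes the induction. Since $T_1=\bn u$, the claim follows.
\end{proof}

\subsection{The critical order}
For $s=d/2+1$ the vector fields are no longer uniformly Lipschitz, and their flows lose regularity, as in \cite{BC}. The loss is arbitrarily small, however, and the strict inequality $n<s'$ leaves room for it. The second step of the next proof is a trace inequality of the type due to Adams \cite{Ad}. We prove it because we need its dependence on $R$.

\begin{proposition}\label{prop:crit}
Let $s=d/2+1$, $n<m/2+1$ and $R\ge1$. Then $\|u\|_{q,\mc I}\le e^{CR^2}\|u\|_{q,\mc O}$ for all $q\in\BO(q_0,R)$ and all smooth $u$.
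\end{proposition}

\begin{proof}
\emph{Step 1: the image measure.} Let $q\in\BO(q_0,R)$, $\mu=q_*\vol_{\bar g}$ and $0<\alpha<m$. Constants may depend on $\alpha$. If $|q(x)-q(y)|\le2\rho$, then Lemmas~\ref{lem:lift} and~\ref{lem:two} give
\[
\lambda(2\rho)^2\le\big(\lambda(|q_0(x)-q_0(y)|)+CR\big)^2\le\frac m\alpha\,\lambda(|q_0(x)-q_0(y)|)^2+CR^2\,.
\]
Thus $d_M(x,y)\le e^{CR^2}\rho^{\alpha/m}$. Every ball $B(a,\rho)\subset\R^d$ therefore satisfies
\begin{equation}\label{eq:frost}
\mu(B(a,\rho))\le\min\big(1,e^{CR^2}\rho^\alpha\big)\,.
\end{equation}
Let $\theta_k$ be the right-hand side for $\rho=2^{-k}$.

\emph{Step 2: traces.} Write $f=\sum_{k\ge0}f_k$, where $\widehat{f_0}$ is the restriction of $\widehat f$ to $|\xi|<1$ and $\widehat{f_k}$ is its restriction to $2^{k-1}\le|\xi|<2^k$. Then $\|f_k\|_\infty\le C2^{kd/2}\|f_k\|_{L^2}$. Moreover $f_k=f_k*\psi_k$, where $\psi_k=2^{kd}\psi(2^k\cdot)$ for a fixed Schwartz function $\psi$, and so $|f_k|^2\le C|f_k|^2*|\psi_k|$. Summing \eqref{eq:frost} over dyadic annuli gives $\int|\psi_k(b-a)|\ud\mu(b)\le C2^{kd}\theta_k$ for all $a$. Hence $\|f_k\|^2_{L^2(\mu)}\le C2^{kd}\theta_k\|f_k\|^2_{L^2}$, and
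\[
\|f_k\|_{L^p(\mu)}\le C2^{kd/2}\theta_k^{1/p}\|f_k\|_{L^2}\,,\qquad2\le p<\infty\,,
\]
with $C$ independent of $p$. We apply this to $f=D^jX$ with $X\in C_c^\infty$ and sum over $k$ by the Cauchy--Schwarz inequality:
\[
\|D^jX\circ q\|_{L^p}\le C\Big(\sum_{k\ge0}2^{2k(j-1)}\theta_k^{2/p}\Big)^{1/2}\|X\|_{H^s}\,.
\]
For $j=1$ take $\alpha=m/2$, and for $j\ge2$ take $\alpha>p(j-1)$. We obtain
\begin{align}
\|DX\circ q\|_{L^p}&\le C(R+\sqrt p)\,\|X\|_{H^s}\,,\label{eq:tr1}\\
\|D^jX\circ q\|_{L^p}&\le e^{C_pR^2}\|X\|_{H^s}\,,\qquad2\le j\le n,\quad p(j-1)<m\,.\label{eq:trj}
\end{align}
Since $2(n-1)<m$, the value $p=2$ is always allowed, and both bounds extend to $1\le p<2$.

\emph{Step 3: derivatives of the embedding.} Let $\ph_t$ be the flow of a field $X$ with $\int_0^1\|X_t\|_{H^s}\ud t<R$. Put $q_t=\ph_t\circ q_0\in\BO(q_0,R)$, and let $Y\in C_c^\infty$ satisfy $\|Y\|_{H^s}\le1$. By Lemma~\ref{lem:lift} it suffices to bound $\|Y\circ q_1\|_{q_1,\mc I}$.

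Say that a function on $M$ has \emph{weight} $w$ if, for each finite $p\ge1$ with $pw<m$, its $L^p$-norm is at most $e^{C_pR^2}$, with $C_p$ independent of $R$, $X$ and $Y$. By H\"older's inequality, weights add under multiplication. Put
\[
b_j=\int_0^1|D^jX_t\circ q_t|\ud t\,,\qquad P_j=\sup_{0\le t\le1}|\bn^jq_t|\,.
\]
By \eqref{eq:trj} and Minkowski's inequality, $b_j$ has weight $j-1$ for $2\le j\le n$. By \eqref{eq:tr1}, $\|b_1\|_{L^k}\le CR(R+\sqrt k)$. Using $k^k\le e^kk!$ and $\sum_ka^k/\sqrt{k!}\le\sqrt2\,e^{a^2}$, we find
\[
\int_Me^{pb_1}\vol_{\bar g}\le\sum_{k\ge0}\frac{(CpR^2)^k}{k!}+\sum_{k\ge0}\frac{(CpR)^k}{\sqrt{k!}}\le e^{C_pR^2}\,.
\]
So $e^{b_1}$ has weight $0$. The equation $\partial_t\bn q_t=(DX_t\circ q_t)\bn q_t$ shows that $|\bn_vq_t|/|\bn_vq_0|$ lies between $e^{-b_1}$ and $e^{b_1}$ for every tangent vector $v\ne0$. Hence $P_1$ and the function $\Theta$ of $q_1$ have weight $0$.

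By the chain rule, $\partial_t\bn^jq_t=\bn^j(X_t\circ q_t)$ is a sum of terms
\[
(D^lX_t\circ q_t)(\bn^{j_1}q_t,\dots,\bn^{j_l}q_t)\,,\qquad j_a\ge1,\quad j_1+\dots+j_l=j\,,
\]
exactly one of which has $l=1$. Gronwall's inequality at each point of $M$ gives
\[
P_j\le Ce^{b_1}\Big(1+\sum_{l=2}^j\ \sum_{j_1+\dots+j_l=j}b_l\,P_{j_1}\cdots P_{j_l}\Big)\,.
\]
Because $(l-1)+\sum_a(j_a-1)=j-1$, induction shows that $P_j$ has weight $j-1$ for $j\le n$. The same chain rule, with \eqref{eq:tr1} and \eqref{eq:trj} for $Y$, shows that $|\bn^j(Y\circ q_1)|$ has weight $j-1$. So for $q=q_1$ and $u=Y\circ q_1$ the right-hand side of \eqref{eq:structure} has weight $j-1<m/2$, and its $L^2$-norm is at most $e^{CR^2}$. For the term of order zero we use $|u|\le C$ and $\vol_g\le C\Theta^m\vol_{\bar g}$.
\end{proof}

\section{Comparison of the two distances}\label{sec:comp}

It remains to bound $K_\pm$ from below. After a Euclidean motion we may assume that $q_0(M)$ contains the origin, with tangent space $\R^m\times\{0\}$ there. The direction $e_d$ is then normal.

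\subsection{Folding}
Let $\Vol(q)=\int_M\vol_g$. Its derivative in the direction $u$ is $\int_M\langle\nabla u,\nabla q\rangle_g\vol_g$, and $|\nabla q|_g^2=m$. So $\sqrt{\Vol}$ is Lipschitz for $\dI$, as observed in \cite{MM,BHM}. In particular
\begin{equation}\label{eq:vol}
\sqrt{\Vol(q)}\le\sqrt{\Vol(q_0)}+\tfrac12\sqrt m\,R\,K_+(R)\,,\qquad q\in\BO(q_0,R)\,.
\end{equation}
We create volume by iterating a small horseshoe map. Rescaled stretching flows are used in a similar way for transport equations \cite{ACM}, and rapid oscillation combined with linear stretching is the classical source of volume growth in finite smoothness \cite{Yom}. For an integer $\nu\ge1$ let
\[
h_\nu(x)=\big(2\cos(\pi\nu x_1)-x_d,\ x_2,\dots,x_{d-1},\ x_1\big)\,,\qquad Q=[-1,1]^d\,.
\]
We call $\ph\in\Diff_c(\R^d)$ an \emph{$(\ep,\nu)$-fold} if $\ph=\ep h_\nu(\cdot/\ep)$ on $\ep Q$.

\begin{lemma}\label{lem:fold}
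There are $\ep_0\in(0,1)$ and $C$ with the following properties.
\begin{enumerate}
\item If $\ph$ is an $(\ep,\nu)$-fold and $\ep\le\ep_0$, then $\Vol(\ph^k\circ q_0)\ge(2\nu)^k\ep^m$ for all $k\ge1$.
\item For $\ep\le\ep_0$ there is an $(\ep,1)$-fold in $\mc B_r$, where $r=C\ep^{d/2+1-s}$.
\item If $s=d/2+1$, then for each integer $j\ge1$ there is an $(\ep_02^{-j^2},2^j)$-fold in $\mc B_C$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Fix $y\in[-1,1]^{m-1}$. A \emph{crossing} is an arc in $Q\cap\{(x_2,\dots,x_m)=y\}$ that joins the faces $x_1=-1$ and $x_1=1$. For small $\ep$ the set $\ep^{-1}q_0(M)\cap Q$ contains a graph over $[-1,1]^m$, and hence a crossing.

A crossing contains $2\nu$ consecutive subarcs that join the levels $x_1=i/\nu$ and $x_1=(i+1)/\nu$, for $-\nu\le i<\nu$. On such a subarc the first component of $h_\nu$ is at least $1$ at one end and at most $-1$ at the other, while the other components stay in $[-1,1]$. So the image of each subarc contains a crossing. By induction, $\ep^{-1}\ph^k(q_0(M))$ contains $(2\nu)^k$ crossings, any two of which share at most endpoints. Its orthogonal projection to $\R^m$ therefore covers each point of $(-1,1)^m$ at least $(2\nu)^k$ times, and the area formula gives (1).

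(2), (3) Let $\ell=\lceil s\rceil$. The map $h_\nu$ is obtained by following, each for unit time and in this order, the four vector fields
\[
-(\ell\log\nu)\,x_de_d\,,\quad-2\nu^{-\ell}\cos(\pi\nu x_1)\,e_d\,,\quad(\ell\log\nu)\,x_de_d\,,\quad\tfrac\pi2(x_1e_d-x_de_1)\,.
\]
Trajectories that start in $Q$ stay in the ball of radius $3\sqrt d$. Multiply the second and the fourth field by a fixed cutoff that equals $1$ on this ball. The resulting fields are bounded in $H^s$ uniformly in $\nu$. After rescaling by $\ep$, their norms are at most $C\ep^{d/2+1-s}$ by \eqref{eq:scale}. For $\nu=1$ the other two fields vanish, and (2) follows.

For (3), note that the first and the third field are invariant under rescaling. Multiply them by $\eta_N$ with $N=j^2$. If $\ep_0\le1/(6\sqrt d)$, then $\eta_N=1$ on the ball of radius $3\sqrt d\,\ep_02^{-j^2}$. By Lemma~\ref{lem:cut} the two fields have norm at most $CN^{-1/2}\log2^j\le C$.
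\end{proof}

\begin{proposition}\label{prop:lower}
If $s<d/2+1$, then $K_+(R)=\infty$ for all $R>0$. For large $R$ we have $K_+(R)\ge e^{cR^2}$ if $s=d/2+1$, and $K_+(R)\ge e^{cR}$ if $s>d/2+1$.
\end{proposition}

\begin{proof}
We apply \eqref{eq:vol} to $q=\ph^k\circ q_0$ for a fold $\ph$. If $\beta=d/2+1-s>0$, take $\ph$ from Lemma~\ref{lem:fold}(2) and $k=\lfloor\ep^{-\beta/2}\rfloor$. As $\ep\to0$ we have $\dO(q_0,q)\le C\ep^{\beta/2}\to0$, while $\Vol(q)\ge2^k\ep^m\to\infty$.

If $s>d/2+1$, take the same fold with $\ep=\ep_0$. Then $\dO(q_0,q)<Ck$ and $\Vol(q)\ge2^k\ep_0^m$. If $s=d/2+1$, take $\ph$ from Lemma~\ref{lem:fold}(3) and $k=(m+1)j$. Then $\dO(q_0,q)<Cj$ and $\Vol(q)\ge2^{jk-mj^2}\ep_0^m=2^{j^2}\ep_0^m$. Since $K_+$ is nondecreasing, the two bounds follow.
\end{proof}

When both metrics have critical order, which requires $m$ to be even, the obstruction is a concentration of curvature.

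\begin{proposition}\label{prop:double}
If $s=d/2+1$ and $n=m/2+1$, then $K_+(R)=\infty$ for all $R>0$.
\end{proposition}

\begin{proof}
Let $B$ be the open unit ball of $\R^d$ and $\chi$ the cutoff from \ref{ss:scale}. Choose $\delta\in(0,1/2)$ so that $Z=\delta\chi e_d$ has $\|Z\|_{H^s}<R$, and let $h$ be the time-one flow of $Z$. The connected submanifold $\Sigma=h(\R^m\times\{0\})$ agrees with $\R^m\times\{0\}$ outside a compact subset of $B$. It contains $\delta e_d$, so it is not an affine subspace.

Write $\iota$ for the inclusion map of a submanifold of $\R^d$. The second fundamental form $\nabla^2\iota$ of $\Sigma$ is nonzero and has compact support in $\Sigma\cap B$. A nonzero tensor field with compact support on $\Sigma$ is not parallel. Since $n\ge2$, induction gives $\int_{\Sigma\cap B}|\nabla^n\iota|^2>0$.

Put $\ep=2^{-N-1}$, $q_N=h^\ep\circ q_0$ and $X_N(x)=\eta_N(x)x$. By \eqref{eq:scale} we have $q_N\in\BO(q_0,R)$, and $X_N(x)=x$ on $\ep B$. The integral of $|\nabla^n\iota|^2$ is invariant under dilations, because $2(n-1)=m$. Thus
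\[
\|X_N\circ q_N\|^2_{q_N,\mc I}\ge\int_{q_N(M)\cap\ep B}|\nabla^n\iota|^2=\int_{h(\ep^{-1}q_0(M))\cap B}|\nabla^n\iota|^2\,.
\]
As $N\to\infty$, the submanifolds $\ep^{-1}q_0(M)$ converge smoothly on compact sets to $\R^m\times\{0\}$, so the right-hand side has a positive limit. But $\|X_N\|_{H^s}\to0$ by Lemma~\ref{lem:cut}. Proposition~\ref{prop:transfer}(3) shows that $K_+(R)=\infty$.
\end{proof}

The lower bounds for $K_-$ come from pairs of nearby points.

\begin{proposition}\label{prop:reverse}
If $s\ge d/2+1$ and $n<s'$, then $K_-(R)=\infty$ for all $R>0$. If $s>d/2+1$, then $K_-(R)\ge e^{cR}$ for large $R$.
\end{proposition}

\begin{proof}
Suppose that $K_-(R)<\infty$. For $q\in\BO(q_0,R)$ and smooth $u$ we then have
\begin{equation}\label{eq:rev}
\limsup_{t\downarrow0}t^{-1}\dO(q,q+tu)\le K_-(R)\,\|u\|_{q,\mc I}\,.
\end{equation}
If $s>d/2+1$, take $q=q_0$. By Proposition~\ref{prop:ball} the $H^n$-norm then dominates the $H^{s'}$-norm, which forces $n\ge s'$.

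Next let $x\ne y$ satisfy $\rho=|q(x)-q(y)|<1$, and let $f\in C^\infty(M)$ satisfy $f(x)=1$ and $f(y)=0$. Take $u=f\cdot(q(x)-q(y))$. The images of $x$ and $y$ under $q+tu$ are at distance $(1+t)\rho$. So \eqref{eq:rev} and Lemmas~\ref{lem:lift} and~\ref{lem:two} give
\begin{equation}\label{eq:pair}
K_-(R)\,\rho\,\|f\|_{q,\mc I}\ge
\begin{cases}c&\text{if }s>d/2+1\,,\\ c/\lambda(\rho)&\text{if }s=d/2+1\,.\end{cases}
\end{equation}
If $s=d/2+1$, take $q=q_0$, let $y\to x$, and let $f$ be a bump function of width comparable to $\rho$. Then $\rho\|f\|_{q_0,\mc I}\le C\rho^{m/2+1-n}$, and \eqref{eq:pair} again forces $n\ge s'$. This proves the first claim.

Now let $s>d/2+1$. Choose local coordinates $(a,z)\in\R^m\times\R^{d-m}$ on $\R^d$, ranging over a ball of radius $3$, in which $q_0(M)=\{z=0\}$. Let $D=\{|a|\le1,\ z=0\}$, and define $x,y$ by $q_0(x)=(0,0)$ and $q_0(y)=(2e_1,0)$. The complement of $D$ in the ball is connected. So a flow with compact support disjoint from $D$ moves $q_0(y)$ to a point $(0,z_0)$ with $|z_0|=1$. After it, follow for time $T$ a compactly supported field that equals $(0,-z)$ for $|a|,|z|\le1$.

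The resulting embedding $q_T$ lies in $\BO(q_0,C(1+T))$, agrees with $q_0$ on $q_0^{-1}(D)$, and satisfies $|q_T(x)-q_T(y)|\le Ce^{-T}$. Fix $f$ supported in the interior of $q_0^{-1}(D)$ with $f(x)=1$. Then $\|f\|_{q_T,\mc I}$ does not depend on $T$, and \eqref{eq:pair} gives $K_-(C(1+T))\ge ce^T$ for large $T$.
\end{proof}

\subsection{Proof of Theorem A}
Since $K_\pm$ are nondecreasing, it is enough to prove the upper bounds for $R\ge1$.

(1) In case (a), Propositions~\ref{prop:ball}, \ref{prop:super} and~\ref{prop:transfer}(1) give $K_+(R)\le e^{CR}$. In case (b), Propositions~\ref{prop:crit} and~\ref{prop:transfer}(1) give $K_+(R)\le e^{CR^2}$. Proposition~\ref{prop:lower} contains the matching lower bounds and the case $s<d/2+1$. Proposition~\ref{prop:double} covers the case $s=d/2+1$, $n=s'$. There remains the case $s\ge d/2+1$, $n>s'$. If $K_+(R)$ were finite, Proposition~\ref{prop:transfer}(3) with $q=q_0$ and $X=\Ex_{q_0}u$ would show that the $H^{s'}$-norm dominates the $H^n$-norm on $M$, which is false.

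(2) For $n\ge s'$, Propositions~\ref{prop:ball}, \ref{prop:super} and~\ref{prop:transfer}(2) give $K_-(R)\le e^{CR}$. The other assertions are in Proposition~\ref{prop:reverse}.

(3) The condition is sufficient by (1) and (2). Conversely, suppose that $K_+(R)$ and $K_-(R)$ are finite for some $R$. By (1) we are in case (a) or (b), and Proposition~\ref{prop:reverse} excludes $n<s'$. Hence $s>d/2+1$ and $n=s'$. \qed

\medskip
For curves we can also say exactly what the outer distance controls beyond the inner one. The \emph{distortion} of an embedded closed curve is the supremum, over pairs of distinct points, of the length of the shorter arc between them divided by the length of the chord.

\begin{corollary}
Let $M=S^1$ and $n=s'\ge2$. A subset of a connected component of $\Emb(S^1,\R^d)$ is $\dO$-bounded if and only if it is $\dI$-bounded and has bounded distortion. On every such set the two distances are bi-Lipschitz equivalent.
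\end{corollary}

\begin{proof}
An outer ball is $\dI$-bounded by Theorem~A, and it has bounded distortion because it lies in some $\mc K_\Lambda$. Conversely, for $n\ge2$ the quantities $\|q\|_{H^n}$ and $\|\log|q'|\|_\infty$ are bounded on $\dI$-balls \cite{BMM,B15}. Together with a bound on the distortion, this places the set in some $\mc K_\Lambda$, and Theorem~B(1) applies. The last statement follows from Theorem~A(3).
\end{proof}

\end{document}
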